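# Short proofs for probabilistic laws on infinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir, Blachar, Gerasimova and Kozma proved that a finitely generated group is virtually abelian if a random walk on it satisfies $x^2=1$ with positive limiting probability. We deduce this from one group identity and one union bound. The proof works for every step distribution and gives a sharp bound. We also give short proofs of their complementary result: certain laws, including the metabelian law, can hold with probability arbitrarily close to 1 without holding virtually.

## 1. Results and previous work

The paper [ABGK] has two headline results, a theorem on the law $x^2=1$ and a family of counterexamples for other laws. We reprove both without using any lemma of [ABGK]. Sections 2, 3 and 4 are independent, and Sections 2 and 3 are self-contained.

### The law $x^2=1$

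Mann [M] described the finite groups with many involutions. Let $R_n$ be a symmetric, lazy, finitely supported, generating random walk on a group $G$. Tointon [T] showed that $G$ is virtually abelian if two independent such walks commute with positive limiting probability. Leemann and de la Salle [LS, Lemma 4.6] deduced the same conclusion from $\liminf\mathbb P(R_n^2=1)>(\sqrt5-1)/2$, and conjectured that any positive constant suffices. This was proved in [ABGK, Theorem 5.1], which is the simplest previous proof I know.

Let $F$ be the FC-centre of $G$, the normal subgroup of elements whose centralizer has finite index. We put $1/\infty=0$.

**Theorem 1.** *Let $G$ be a finitely generated group, let $\mu$ be a probability measure whose support generates $G$, and let $R_n$ have law $\mu^{*n}$.*

*(a) If $\mu(1)>0$, then*
$$\limsup_{n\to\infty}\ \max_{c\in G}\ \mathbb P(R_n^2=c)\le\frac1{[G:F]}.$$

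*(b) If $\limsup_n\mathbb P(R_n^2=1)>0$, then $G$ is virtually abelian.*

Part (b) contains [ABGK, Theorem 5.1]. The proof there has four stages:

1. An inductive pigeonhole argument finds pairs of times at which the walk is simultaneously an involution.
2. A Cauchy–Schwarz duplication produces commuting pairs.
3. Markov's inequality and Tointon's equidistribution theorem produce large centralizers.
4. All subgroups of bounded index are intersected.

Our proof replaces these by one observation: if $x$ and $y$ differ modulo $F$, then $xR_n$ and $yR_n$ almost never have the same square. It needs neither symmetry nor finite support. To my knowledge the inequality (a) is new. It is sharp for every power $D_\infty^r$ of the infinite dihedral group, where $[G:F]=2^r$ and one coset of $F$ consists of involutions.

### Laws that hold with high probability but not virtually

In a wreath product $H\wr B$, write $t^z$ for the copy of $z\in B$, and $h_x$ for the configuration equal to $h\in H$ at $x$ and trivial elsewhere. Conjugation by $t^z$ translates configurations by $z$. Write $g\mapsto\bar g$ for the projection to $B$. A word is *balanced* if every letter has exponent sum zero.

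**Theorem 2.** *Let $H=\langle a,b\rangle$. Fix a symmetric, finitely supported probability measure $\nu$ on $\mathbb Z^5$ with $\nu(e_i)>0$ for $i=1,\dots,5$. For $0\ne v\in\mathbb Z^5$ put $L=\langle a_0,b_v\rangle\le H\wr\mathbb Z^5$. Let $\mu$ be any symmetric probability measure on $\bigcup_z Lt^zL$ that projects to $\nu$.*

*Let $w,w'$ be balanced words in $d,d'$ letters, of lengths $\ell,\ell'$. If $n\ge2$ and $X_1,\dots,X_d,Y_1,\dots,Y_{d'}$ are independent with law $\mu^{*n}$, then*
$$\mathbb P\big([w(X),w'(Y)]\ne1\big)\le C\,dd'\big(|v|^{-1/2}+\ell\ell'\,n^{-1/2}\big),$$
*where $C$ depends only on $\nu$.*

As explained at the end of Section 3, this gives [ABGK, Theorems 6.3 and 6.7]: for non-abelian $H$ and any $\varepsilon>0$, some simple random walk with 160 generators satisfies $[w,w']=1$ with lower limiting probability at least $1-\varepsilon$. The metabelian law is the case $w=w'=[x_1,x_2]$.

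The group, the offset $v$ and the first-moment method are from [ABGK]. That paper gives a short argument special to the metabelian law, and a longer one for general words, which decomposes word paths and sorts the pieces by length. The new step here is to cut each walk at its midpoint. One union bound then treats all words, and shows that the required offset does not depend on their lengths.

**Theorem 3.** *For every sufficiently large composite $q$ there is a finitely generated group containing the free group $F_2$ with the following property. For every $\varepsilon>0$ it has a symmetric, lazy, finitely supported, generating measure $\mu$ such that $\mathbb P([X^q,Y^q]\ne1)\le\varepsilon$ for all $n$, where $X,Y$ are independent with law $\mu^{*n}$.*

A group containing $F_2$ satisfies no law virtually, since every finite-index subgroup contains a non-abelian free group. So Theorem 3 gives [ABGK, Theorem 11.6], that $[x^q,y^q]$ has "no gap or positivity". The original proof takes seven lemmas and uses Gromov's theorem and occupation estimates for conditioned walks. We avoid these by modifying the group and the walk. For large odd $q$, stronger results follow from the much harder constructions of Goffer, Greenfeld and Olshanskii [GG, GGO].

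## 2. Proof of Theorem 1

For a subgroup $K\le G$ put $M_n(K)=\max_x\mu^{*n}(Kx)$. We need the standard fact that a random walk spreads out over cosets (compare [T]), and we include a proof.

**Lemma 4.** *If $\mu(1)>0$, then $\limsup_n M_n(K)\le1/[G:K]$.*

*Proof.* Regard $f_n(A)=\mu^{*n}(A)$ as a vector in $\ell^2(K\backslash G)$, on which $G$ acts isometrically by $(fg)(A)=f(Ag^{-1})$. Since $f_{n+1}=\sum_s\mu(s)f_ns$, the variance identity gives
$$\sum_s\mu(s)\,\|f_ns-f_{n+1}\|^2=\|f_n\|^2-\|f_{n+1}\|^2 .$$
So $\|f_n\|$ decreases, and both sides tend to 0. As $\mu(1)>0$, we get $\|f_ng-f_n\|\to0$ for every $g$ in the support of $\mu$, and hence for every $g\in G$.

Fix a positive integer $m\le[G:K]$, and let $D$ be the ball of radius $m$ for a finite generating set of $G$. The coset graph is connected, so for every coset $A$ there are $m$ distinct cosets $Ag^{-1}$ with $g\in D$. One of them has mass at most $1/m$. Therefore
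$$M_n(K)\le \frac1m+\max_{g\in D}\|f_ng-f_n\|=\frac1m+o(1).\qquad\square$$

**Proof of (a).** In any group,
$$(xz)^2=(yz)^2\iff z^{-1}(y^{-1}x)z=yx^{-1}.\tag{1}$$
For fixed $x,y$, the set of solutions $z$ is therefore empty or a right coset of the centralizer of $y^{-1}x$. If $xF\ne yF$, that centralizer has infinite index.

Fix $k$ and a finite set $T\subset G$. Call $z$ *bad* if $(xz)^2=(yz)^2$ for some $x,y\in T$ with $xF\ne yF$. The bad elements form finitely many cosets of infinite-index subgroups, so $\mathbb P(R_n\text{ is bad})\to0$ by Lemma 4.

If $z$ is not bad, then for every $c$ the set $\{x\in T:(xz)^2=c\}$ lies in a single coset of $F$. Write $R_{k+n}=XZ$, with $X\sim\mu^{*k}$ and $Z\sim\mu^{*n}$ independent. Conditioning on $Z$ gives
$$\max_c\,\mathbb P(R_{k+n}^2=c)\le M_k(F)+\mathbb P(X\notin T)+\mathbb P(Z\text{ is bad}).\tag{2}$$
Let $n\to\infty$, then let $T$ increase to $G$, and finally let $k\to\infty$ and apply Lemma 4. $\square$

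**Proof of (b) when $\mu(1)>0$.** By (a), $F$ has finite index, so it has a finite generating set $g_1,\dots,g_r$. Its centre $F\cap\bigcap_iC_G(g_i)$ is an abelian subgroup of finite index in $G$. $\square$

This completes the proof of [ABGK, Theorem 5.1], where walks are assumed lazy.

**Removing laziness.** To deduce $[G:F]<\infty$ from (2), we only need $M_n(K)\to0$ for every $K$ of infinite index. Let $S$ be the support of $\mu$. The hypothesis of (b) gives $1\in S^p$ for some $p\ge1$. Put $G_0=\langle S^p\rangle$ and fix $u\in S$.

For $s\in S$ and $0\le j<p$, both $u^p$ and $u^jsu^{p-1-j}$ lie in $G_0$, so $G_0u^js=G_0u^{j+1}$. Thus $S$ permutes the finitely many cosets $G_0u^j$, and $G_0$ has finite index. Lemma 4, applied to $G_0$, $\mu^{*p}$ and $K\cap G_0$, gives $M_{pn}(K)\to0$. Finally, $M_n(K)$ is non-increasing, because $f_{n+1}$ is an average of translates of $f_n$. $\square$

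## 3. Proof of Theorem 2

Put $p_m=\nu^{*m}$ and $\delta=\min_i\nu(e_i)$. We have
$$|\hat\nu(\theta)|\le1-2\delta\sum_i(1-|\cos\theta_i|)\le \exp\Big(-\delta\sum_i\sin^2\theta_i\Big),$$
so Fourier inversion gives the classical bound
$$p_m(x)\le\Big(\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\delta m\sin^2\theta}\,d\theta\Big)^5\le(\delta m)^{-5/2}.\tag{3}$$

**Locating the lamps.** For $E\subset\mathbb Z^5$ let $L_E=\langle a_x,b_{x+v}:x\in E\rangle$. Two such generators commute unless one is an $a$ and the other is a $b$ at the same site. Hence
$$L_E\text{ and }L_{E'}\text{ commute unless }E-E'\text{ contains }v\text{ or }-v.\tag{4}$$
Moving translations to the right gives
$$L_E\,t^{z_1}L_E\,t^{z_2}\cdots t^{z_m}L_E\subset L_{E+\{0,\;z_1,\;\dots,\;z_1+\dots+z_m\}}\;t^{z_1+\dots+z_m}.\tag{5}$$

Since $\mu$ is symmetric, we may write $X_i=P_iQ_i^{-1}$, where $P_i$ and $Q_i$ are the endpoints of independent $\mu$-walks of lengths $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Call the projections of these two walks to $\mathbb Z^5$ the *legs* of $X_i$. Do the same for each $Y_i$. All the legs are independent $\nu$-walks started at 0.

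Let $E$ be the set of sites visited by the $2d$ legs of $X_1,\dots,X_d$. By (5) for the set $\{0\}$, we have $P_i\in L_Et^{\bar P_i}$ and $Q_i\in L_Et^{\bar Q_i}$. Thus $X_i^{\pm1}\in L_E\,t^{\pm\bar X_i}L_E$. Applying (5) again, and using that $w$ is balanced, we get
$$w(X)\in L_{E+\{u_1,\dots,u_\ell\}}.$$
Here $u_j$ is the value at $(\bar X_1,\dots,\bar X_d)$ of the prefix of $w$ of length $j$, so $u_\ell=0$. The same holds for $w'(Y)$, with prefix values $u'_{j'}$.

By (4), $w(X)$ and $w'(Y)$ commute unless
$$u_j+\alpha_r-u'_{j'}-\beta_s=\pm v\tag{6}$$
for some $j,j'$, some leg $\alpha$ of the $X$'s, some leg $\beta$ of the $Y$'s, and some times $r,s$.

**The union bound.** There are two cases.

*Both prefixes are balanced.* Then (6) reads $\alpha_r-\beta_s=\pm v$, whatever $j$ and $j'$ are. The difference $\alpha_r-\beta_s$ has law $p_{r+s}$. If $\rho$ is the largest length of a $\nu$-step, then by (3) the union of these events has probability at most
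$$8dd'\sum_{r,s\ge0}p_{r+s}(v)=8dd'\sum_{m\ge|v|/\rho}(m+1)\,p_m(v)\le Cdd'\,|v|^{-1/2}.$$

*One prefix is unbalanced.* Say $X_i$ has exponent sum $c\ne0$ in it. Choose a leg of $X_i$ other than $\alpha$. This leg enters (6) only through its endpoint, with coefficient $\pm c$. Given all the other legs and the sign of $v$, at most one endpoint satisfies (6). By (3), the event has probability at most $Cn^{-5/2}$. There are at most $8dd'\ell\ell'n^2$ such events, so they contribute at most $Cdd'\ell\ell'n^{-1/2}$.

Adding the two bounds proves Theorem 2. $\square$

**The generating sets.** Let $H$ be non-abelian and $v=ke_1$ with $k\ge2$. The set displayed in [ABGK, Theorem 6.3] is
$$S_k=\{s_1t^{\pm e_i}s_2:\ 1\le i\le5,\ \ s_1,s_2\in\{a_0^{\pm1},b_v^{\pm1}\}\}.$$
Its uniform measure satisfies the hypotheses of Theorem 2, with $\nu$ the simple random walk step. So the law holds with lower limiting probability at least $1-Cdd'k^{-1/2}$.

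One small correction to [ABGK] is needed, because $S_k$ need not generate the whole group. For $H=F_2$, each of its elements has even total exponent in the lamps. Instead, fix a finite symmetric set $T\subset\mathbb Z^5$ containing every $e_i$, and take
$$S'_k=\{(a_0t^{e_1})^{\pm1},\,(b_vt^{e_1})^{\pm1}\}\cup\{t^z:z\in T\}.$$
This symmetric set generates $H\wr\mathbb Z^5$ and has $|T|+4$ elements. The projection of its uniform measure does not depend on $k$, so Theorem 2 gives a bound of the same form. Taking $|T|=156$ gives exactly 160 generators, taking $|T|=10$ gives 14, and including $0$ in $T$ gives a lazy walk. For $H=F_2$, the group satisfies no law virtually.

## 4. Proof of Theorem 3

We use two classical results.

- For every sufficiently large $k$ there is an infinite finitely generated group $B$ satisfying $x^k=1$ (Ivanov [I]). This is also the starting point in [ABGK].
- A lazy simple random walk $(\beta_m)$ on an infinite finitely generated group satisfies $\mathbb P(\beta_m=1)\le C(1+m)^{-1/2}$ (see [W, §14]).

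Write $q=kl$ with $l\ge2$ and $k\ge\sqrt q$, and take $B$ as above. As in [ABGK], the group $W=(\mathbb Z/l)\wr B$ satisfies $x^q=1$. Write its elements as $(\lambda,g)$, with $\lambda$ in the group ring $(\mathbb Z/l)[B]$. Constants below may depend on $q$ and $B$.

Let $R_r=(\lambda_r,\beta_r)$ be the walk on $W$ with steps $(\xi+\xi's,\,s)$. Here $s$ is a lazy simple random walk step on $B$, the elements $\xi,\xi'$ are uniform in $\mathbb Z/l$, and all three are independent. This walk is symmetric, lazy and generating, and $\lambda_r=\sum_{i=1}^r(\xi_i\beta_{i-1}+\xi'_i\beta_i)$. Put $r^*=\min(r,n-r)$.

**Lemma 5.** *For $0\le j<q$, $0\le r\le n$ and $x\in W$, we have $\mathbb P(R_n^jR_r=x)\le C(1+r^*)^{-1/2}$.*

*Proof.* We may assume $0<r<n$. Put $N_j=\sum_{0\le i<j}\beta_n^i$. The first coordinate of $R_n^jR_r$ is
$$N_{j+1}\lambda_r+N_j(\lambda_n-\lambda_r).$$
Given the path $\beta$, this is an additive function of the uniform variables $\xi_i,\xi_i'$. It is therefore uniform on a finite additive group $A$, which contains $N_{j+1}\beta_i$ for $1\le i\le r$ and $N_j\beta_i$ for $r<i\le n$.

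Since $N_{j+1}-N_j=\beta_n^j\neq0$, some $N\in\{N_j,N_{j+1}\}$ is nonzero. Its support has at most $q$ elements, so the map $g\mapsto Ng$ on $B$ is at most $q$-to-one. Hence
$$\frac1{|A|}\le\frac q{|\{\beta_1,\dots,\beta_r\}|}+\frac q{|\{\beta_{r+1},\dots,\beta_n\}|}.$$
If $m$ consecutive positions take $V$ distinct values, then by Cauchy–Schwarz at least $m^2/V$ ordered pairs of them coincide. Thus
$$\mathbb E[1/V]\le m^{-2}\sum_{i,i'=1}^m\mathbb P(\beta_i=\beta_{i'})\le Cm^{-1/2}.$$
Since $\mathbb P(R_n^jR_r=x)\le\mathbb E[1/|A|]$, the lemma follows. $\square$

Now take the group $F_2\wr W^5$, with $F_2=\langle a,b\rangle$, and fix $0<\eta<1$. Let $\mu$ be the law of $h\,t^z\,h'$, where the three factors are independent and chosen as follows. The element $z$ consists of five independent steps of the walk above. Each of $h,h'$ is a lamp at the identity of $W^5$, which is trivial with probability $1-\eta$ and otherwise uniform in $\{a^{\pm1},b^{\pm1}\}$. This measure is symmetric, lazy, finitely supported and generating.

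Let $(U_r)$ and $(U'_s)$ be the projections to $W^5$ of the walks ending at $X$ and $Y$. Call a time $r$ *active* for a walk if the last lamp of step $r$ or the first lamp of step $r+1$ is nontrivial. This has probability at most $2\eta$, independently of the projected walk.

Since $U_n^q=1$, the element $X^q$ is a lamp configuration. It is supported on the sites $U_n^jU_r$ with $0\le j<q$ and $r$ active. The same holds for $Y^q$, and configurations with disjoint supports commute.

Two independent random elements coincide with probability at most the largest atom of either one. Applying Lemma 5 in each of the five coordinates therefore gives
$$\begin{aligned}\mathbb P([X^q,Y^q]\ne1)&\le4\eta^2\sum_{0\le j,j'<q}\ \sum_{r,s=0}^n\mathbb P\big(U_n^jU_r=(U'_n)^{j'}U'_s\big)\\&\le C\eta^2\sum_{r,s=0}^n\big(1+\max(r^*,s^*)\big)^{-5/2}\\&\le4C\eta^2\sum_{m\ge0}\frac{2m+1}{(1+m)^{5/2}} .\end{aligned}$$
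The series converges, and $C$ depends on neither $n$ nor $\eta$. Taking $\eta$ small proves Theorem 3. $\square$

**Attribution.** Relating involutions to cosets of centralizers, as in (1), goes back to Brauer and Fowler [BF]. A closely related identity and the FC-centre both appear in [LS, §4.1]. The last step of Lemma 4 follows Tointon's treatment of almost-invariant measures [T, §4]. The use of linearity of the lamps in Lemma 5 comes from [ABGK, §11].
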